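\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbC}{\mathbb C}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[K-stability in higher Picard rank]{On K-stability of Fano hypersurfaces and cyclic covers of higher Picard rank}
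\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove K-stability of every smooth Fano hypersurface of sufficiently high multidegree in a rational homogeneous space of Picard rank at least two. The bound is explicit and tends to half of the anticanonical class. We prove a similar result for cyclic covers of toric varieties and of homogeneous spaces.
\end{abstract}

\maketitle

\section{Introduction}

A Fano manifold carries a K\"ahler--Einstein metric exactly when it is K-polystable \cite{CDS,Tian}, but checking this for \emph{every} smooth member of a family is hard. For threefolds it is usually done one family at a time with the method of Abban and Zhuang \cite{AZ22}, choosing a flag through each point. See \cite{ACC,CDF,CFKP} and the treatment of family 2.15 by Duarte Guerreiro, Giovenzana and Viswanathan \cite{DGV}, which is the starting point of this paper. In arbitrary dimension, most results concern Picard rank one \cite{Fujita,AZ22,AZ23,LX26,CDD}, or covers whose branch divisor is proportional to the anticanonical class \cite{AGP,Dervan,LZ}. We give numerical criteria which hold in every dimension, require no proportionality, and use nothing about the equation except smoothness.

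Let $V=G/P$ be a rational homogeneous space of Picard rank $s\geq 2$. Its nef cone is generated by a basis $H_1,\dots,H_s$ of $\Pic(V)$.

\begin{theorem}[Main Theorem. See Theorem~\ref{thm:main}]\label{thm:A}
Let $X\subset V$ be a smooth hypersurface with $X\sim\sum d_iH_i$ and $-K_V-X\sim\sum r_iH_i$, where $d_i,r_i>0$. Put $d=\min_i d_i$. If
\begin{equation}\label{eq:hyp}
(d-1)\,d_i\geq (d+2)\,r_i\qquad\text{for all } i,
\end{equation}
then $X$ is K-stable.
\end{theorem}

Condition \eqref{eq:hyp} says that $X+\frac{d+2}{2d+1}K_V$ is nef. For instance, every smooth hypersurface of multidegree $(n_1,\dots,n_s)$ in $\bbP^{n_1}\times\dots\times\bbP^{n_s}$ with all $n_i\geq3$ is K-stable.

Our second result, Theorem~\ref{thm:pairs}, decides the K-stability of log Fano pairs $(V,cX)$, with $V$ toric or homogeneous, under explicit numerical conditions. For products it reads as follows.

\begin{theorem}[See Corollary~\ref{cor:products}]\label{thm:B}
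Let $V=\bbP^{n_1}\times\dots\times\bbP^{n_s}$ with $s\geq2$, and let $X\subset V$ be a smooth hypersurface of multidegree $(d_1,\dots,d_s)$ with $2d_i>n_i+1$ for all $i$.
\begin{enumerate}
\item A log Fano pair $(V,cX)$ with $c>0$ is K-stable if and only if $1-c>S(-K_V-cX;X)$.
\item Every Fano cyclic cover of $V$ branched along $X$ is K-stable.
\end{enumerate}
\end{theorem}

In dimension three, Theorem~\ref{thm:pairs} gives one proof that all smooth members of the families 2.2, 2.8, 2.18 and 3.1 are K\"ahler--Einstein. These cases were treated separately in \cite{CDF}, \cite{Liu}, \cite{CFKP} and \cite{Dervan}. Part (1) above extends \cite[Theorem~2.1]{CFKP}, which is the case of a $(2,2)$-surface in $\bbP^1\times\bbP^2$.

Some bound on the degrees is needed, as a $(1,1)$-surface in $\bbP^1\times\bbP^2$ shows. We do not claim that our bounds are optimal. The method says nothing about small degrees, and it does not recover family 2.15.

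Instead of flags, we use the degeneration of the Cox ring of $V$ given by an optimal destabilizing valuation. Differentiation with respect to the equation of $X$ induces a rational vector field on this degeneration, and each pole of the vector field gives a new valuation to test. These tests show that the equation cannot vanish to high order. The stability threshold of $V$ then gives a contradiction.

\subsection*{Structure of the paper}
In Section~\ref{sec:prelim} we recall the theory of optimal degenerations and put it in multigraded form. In Section~\ref{sec:hyp} we prove the Main Theorem, splitting the argument according to the order of the poles. In Section~\ref{sec:pairs} we treat pairs and cyclic covers. We work over $\bbC$.

\section{Optimal degenerations}\label{sec:prelim}

A \textbf{divisorial} valuation is a nonnegative rational multiple of $\ord_E$, for a prime divisor $E$ on a normal model. If $u$ is a valuation and $U$ is a finite-dimensional space of sections, we write $\Sigma(u;U)$ for the maximum of $\sum u(e_i)$ over all bases $(e_i)$ of $U$. It is attained by any basis compatible with the filtration given by $u$. Any two filtrations of $U$ have a common compatible basis \cite[Lemma~3.1]{AZ22}.

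\begin{definition}
Let $L$ be an ample $\bbQ$-divisor on a normal projective variety $Y$, and let $v$ be a divisorial valuation. With $m$ sufficiently divisible, we set
\[
S(L;v)=\lim_{m\to\infty}\frac{\Sigma(v;H^0(Y,mL))}{m\,h^0(Y,mL)}.
\]
For a nonzero effective divisor $Z$ on a smooth $Y$ we set $S(L;Z)=\vol(L)^{-1}\int_0^\infty\vol(L-xZ)\,dx$. This equals $S(L;\ord_Z)$ when $Z$ is prime. The \textbf{stability threshold} of a log Fano pair $(Y,\Delta)$ is
\[
\delta(Y,\Delta)=\inf_{E}\frac{A_{Y,\Delta}(E)}{S(-K_Y-\Delta;\ord_E)},
\]
where $E$ runs over the prime divisors over $Y$ and $A_{Y,\Delta}$ is the log discrepancy.
\end{definition}

The pair is K-semistable if and only if $\delta\geq1$, and K-stable if and only if $\delta>1$ \cite{FO,BJ,LXZ}. Our main tool is the following.

\begin{theorem}\label{thm:LXZ}
Let $(Y,\Delta)$ be a log Fano pair with $\delta=\delta(Y,\Delta)\leq1$, and put $L=-K_Y-\Delta$. There are a valuation $v=\ord_E$ with $A_{Y,\Delta}(v)=\delta S(L;v)$ and an effective $\bbQ$-divisor $\Xi\sim_\bbQ L$ with $v(\Xi)=0$ such that:
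\begin{enumerate}
\item $v$ induces a special degeneration of $(Y,\Delta+(1-\delta)\Xi)$ to a K-semistable log Fano pair $(Y_0,\Delta_0+(1-\delta)\Xi_0)$;
\item $E$ is the only lc place of an lc pair $(Y,\Gamma)$ with $-K_Y-\Gamma$ ample.
\end{enumerate}
\end{theorem}

The divisor $E$ exists by \cite[Theorem~1.2]{LXZ}. By \cite[Theorem~1.8]{LXZ}, the pair $(Y,\Delta+(1-\delta)\Xi)$ is K-semistable for general $\Xi$. Then $E$ computes the threshold $1$ of this pair, and (1) follows from \cite{BLZ} and \cite[Lemma~3.1]{LWX}. Part (2) is Zhuang's characterization of special divisors, see \cite[Theorem~4.12]{Xu21} and \cite[Chapter~4]{Xu25}.

\subsection{Orders of forms and derivations}
Let $u=q\ord_E$ be a divisorial valuation of a function field $K$ of dimension $n$. For a rational $p$-form $\omega$, let $u(\omega)$ be $q$ times its order as a section of $\Omega^p(\log E)$. For a derivation $\eta$ we use the dual sheaf, so that $u(\eta)=\min_{g\ne0}\big(u(\eta g)-u(g)\big)$. For a top form $\Omega$ we have
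\begin{equation}\label{eq:contract}
u(\iota_\eta\Omega)=u(\eta)+u(\Omega).
\end{equation}
If $g_1,\dots,g_n\in K$ have algebraically independent initial forms, then the $d\log g_i$ are a basis of $\Omega^1(\log E)$ at the generic point of $E$. The restriction of $u$ to a subfield $K'\supset\bbC$ is divisorial \cite[Lemma~4.1]{BHJ}, so the first $g_i$ can be chosen to be such a system for $K'$. Hence \emph{a form defined over $K'$ has the same order in $K'$ as in $K$.}

The \textbf{initial form} of $\Omega=h\bigwedge d\log g_i$ is $\ini\Omega=\ini(h)\bigwedge d\log\ini(g_i)$. Rescale $u$ to be integral and let $\tau$ be the parameter of the Rees degeneration. Then $\ini\Omega$ is the residue of $\tau^{-u(\Omega)}d\log\tau\wedge\Omega$ along the central fibre. If that fibre is normal, the total space is smooth at its points of codimension one. By adjunction, \emph{the divisor of $\ini\Omega$ is then the specialization of the divisor of $\Omega$.} The same holds for pluricanonical forms.

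\subsection{Multigraded rings}
Let $Y$ be smooth and projective, and let $\Lambda\subset\Pic(Y)$ be a free subgroup containing $K_Y$ and an ample class. Put $T=\bigoplus_{M\in\Lambda}H^0(Y,M)$. This is the ring of functions on a torus bundle $\widehat Y\to Y$. In our situation $T$ is finitely generated, and $\widehat Y$ is open in $\Spec T$ with complement of codimension at least two. There is a nowhere vanishing top form $\Omega_Y$ on $\widehat Y$, homogeneous of degree $-K_Y$. A divisorial valuation $v$ on $Y$ pulls back to $\widehat Y$, and $v(\Omega_Y)=A_Y(v)$. The ring $\gr_vT$ is graded by $\Lambda$ and by the value of $v$, which we call the \textbf{weight}.

\begin{proposition}\label{prop:deg}
Let $f\in T$ be homogeneous and let $\Delta=c\,(f=0)$, with $c\geq0$ rational. Suppose that $(Y,\Delta)$ is log Fano with $\delta\leq1$, and let $v$ and $L$ be as in Theorem~\ref{thm:LXZ}.
\begin{enumerate}
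\item The ring $C=\gr_vT$ is a finitely generated normal domain.
\item Let $u$ be a divisorial valuation of $\Frac C$ which is invariant under the torus with character group $\Lambda$, and nonnegative on the elements of $C$ of weight zero. Then
\begin{equation}\label{eq:test}
u(\ini\Omega_Y)-c\,u(\ini f)\geq\delta\,S(u),\qquad\text{where}\quad S(u)=\lim_{m\to\infty}\frac{\Sigma(u;C_{mL})}{m\dim C_{mL}}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Theorem~\ref{thm:LXZ}(2), the divisor $E$ lies on a model of Fano type. So $C$ is finitely generated by \cite{BCHM}. Normality follows from the usual lifting argument for plt pairs, which we include.

Let $y\neq0$ be a homogeneous element of the normalization of $C$, of degree $M$ and weight $\lambda$. It satisfies an equation $y^n+\sum \ini(g_i)y^{n-i}=0$, where each $g_i\in T_{iM}$ is zero or has $v(g_i)=i\lambda$. Put $k=n!$. Let $\mu\colon Y'\to Y$ be a log resolution of $(Y,\Gamma)$ and of the linear system spanned by the $g_i^{k/i}$, with $E\subset Y'$. Then
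\[
\mu^*M-\lambda E\sim_\bbQ P+F,
\]
where $kP$ is free and $k(F+\lambda E)$ is the fixed part. Note that $E\not\subset\operatorname{Supp}F$. We view $y$ as a rational section of $(\mu^*M-\lambda E)|_E$. The equation gives $\operatorname{div}(y)\geq F|_E$.

Write $K_{Y'}+E+\Gamma'=\mu^*(K_Y+\Gamma)$ and $G=\lfloor\Gamma'+F\rfloor$. The coefficients of $\Gamma'$ are less than $1$, so $G|_E\leq\lceil F|_E\rceil\leq\operatorname{div}(y)$. The divisor
\[
\mu^*M-\lambda E-G-E\sim_\bbQ K_{Y'}+\{\Gamma'+F\}+P-\mu^*(K_Y+\Gamma)
\]
has no $H^1$ by Kawamata--Viehweg vanishing. So $y$ extends to a section of $\mu^*M-\lambda E-G$. The negative part of $G$ is exceptional, so this section defines an element of $T_M$ with initial form $y$. Hence $y\in C$.

(2) We have $Y_0=\operatorname{Proj}\bigoplus_mC_{mL}$, with polarization $L_0$. Let $\bar u$ be the restriction of $u$ to $\bbC(Y_0)$, the subfield of $\Lambda$-degree zero. For $k$ sufficiently divisible, choose $g\in T_{kL}$ such that $\ini g$ does not vanish at the centre of $\bar u$. Put $b=u(\ini g)/k$. For $h\in C_{mL}$ with $k\mid m$ we have $u(h)=\bar u(h)+mb$, where on the right $h$ is a section of $mL_0$. In particular $S(u)=S(L_0;\bar u)+b$. Since $v(\Xi)=0$, the hypothesis on $u$ gives $\bar u(\Xi_0)+b\geq0$.

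Choose homogeneous elements $y_i\in\Frac T$ whose degrees form a basis of $\Lambda$, and write
\[
\frac{\Omega_Y^{\,k}}{f^{ck}g}=\omega\otimes\Big(\bigwedge d\log y_i\Big)^{k}.
\]
Here $\omega$ is a $k$-canonical form on $Y$ with divisor $-k\Delta-(g=0)$. So $\ini\omega$ has divisor $-k\Delta_0-(\ini g=0)$ on $Y_0$. As $u$ is invariant, the factors $d\log\ini(y_i)$ do not change orders, and we get
\[
u(\ini\Omega_Y)-c\,u(\ini f)=A_{Y_0,\Delta_0}(\bar u)+b.
\]
Theorem~\ref{thm:LXZ}(1) gives $A_{Y_0,\Delta_0}(\bar u)\geq\delta S(L_0;\bar u)+(1-\delta)\bar u(\Xi_0)$. Adding $b$ to both sides proves \eqref{eq:test}.
\end{proof}

\subsection{Poles of a derivation}
Our test valuations come from the next lemma. Let $B$ be a finitely generated normal domain, and let $\Omega_0$ be a top form without zeros or poles on $\Spec B$. Let $z,f\in B$, and let $\partial$ be a locally nilpotent derivation of $B[1/z]$ with $\partial z=0$ and $\partial f=1$. Let $K'\subset\Frac B$ be the kernel of $\partial$. Then $K'[f]$ is a localization of $B$, and $\partial=\partial/\partial f$. We write $\deg$ for the degree in $f$. As $\Omega_0$ has no zeros or poles, $\Omega_0=df\wedge\Omega'$ for a top form $\Omega'$ of $K'$.

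\begin{lemma}\label{lem:pole}
For a component $D$ of $(z=0)\subset\Spec B$, put $\rho_D=-\ord_D(\partial)$ and $w_D=\ord_D|_{K'}$.
\begin{enumerate}
\item If $g\in B\cap K'$ and $\ord_D(g)\geq\rho_D$ for all $D$, then $g\partial$ preserves $B$.
\item We have $w_D(\Omega')=1-\rho_D$.
\item If $\rho_D\geq0$ and $h=\sum h_if^i$ with $h_i\in K'$, then $w_D(h_i)\geq\ord_D(h)-\rho_D\deg h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $B$ is normal. Part (2) follows from \eqref{eq:contract}, since $\Omega'=\iota_\partial\Omega_0$ and $\ord_D(\Omega_0)=1$. Part (3) follows from $\ord_D(f)\geq0$ and Taylor's formula
\[
h_i=\sum_{k=i}^{\deg h}\frac{(-f)^{k-i}\,\partial^kh}{i!\,(k-i)!}.\qedhere
\]
\end{proof}

\section{K-stability of hypersurfaces in homogeneous spaces}\label{sec:hyp}

We keep the hypotheses of Theorem~\ref{thm:A}. Applying \eqref{eq:hyp} to an index with $d_i=d$ gives $d\geq3$. Put
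\[
N=\dim V,\qquad L=-K_V-X,\qquad q=\max_i\frac{d_i}{r_i},\qquad Q=\frac{N\,L^{N-1}\cdot X}{L^N}.
\]
Let $F_i$ be a fibre of the contraction of $V$ defined by $\sum_{j\neq i}H_j$. It is a Fano manifold with $-K_{F_i}=(d_i+r_i)H_i|_{F_i}$, so $\dim F_i\geq d_i+r_i-1\geq d$. By the Weyl dimension formula, $Q=\sum\langle X,\alpha^\vee\rangle/\langle L,\alpha^\vee\rangle$, summed over the positive roots outside the Levi factor of $P$. The roots of $F_i$ give $\dim F_i$ terms equal to $d_i/r_i$. Together with \eqref{eq:hyp} this shows that
\begin{equation}\label{eq:Q}
Q\geq dq>d+1.
\end{equation}
A line bundle on $V$ is either nef or anti-ample on some $F_i$, and in both cases it has no $H^1$. Let $R$ be the Cox ring of $V$ and let $f\in R$ be the equation of $X$. It follows that
\[
T:=\bigoplus_{M\in\Pic V}H^0(X,M)=R/fR.
\]

\begin{lemma}\label{lem:mono}
Let $v$ be a divisorial valuation on a rational homogeneous space $V$, and let $M$ and $M'$ be ample $\bbQ$-divisors with $M'-M$ nef. Then $S(M;v)\leq S(M';v)$. In particular, $S(M;v)\leq\ell A_V(v)$ if $-\ell K_V-M$ is nef.
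\end{lemma}

\begin{proof}
For a nef line bundle $M$ put $e(M)=\Sigma(v;R_M)/\dim R_M\geq0$. For the first claim it is enough to show that $e(M_1+M_2)\geq e(M_1)+e(M_2)$.

Take $G$ simply connected. The multiplication tensor in $R_{M_1}^*\otimes R_{M_2}^*\otimes R_{M_1+M_2}$ is $G$-invariant, and the three factors are irreducible. By \cite{Kempf} it is semistable for the product of the three special linear groups. Choose compatible bases of the three spaces, with values $a_i$, $b_j$ and $c_k$. Every nonzero coefficient of the tensor has $c_k\geq a_i+b_j$. If the averages satisfied $\bar c<\bar a+\bar b$, the weights $\bar a-a_i$, $\bar b-b_j$ and $c_k-\bar c$ would destabilize it.

The last claim follows because $V$ is K\"ahler--Einstein, so that $S(-K_V;v)\leq A_V(v)$.
\end{proof}

For the rest of the section we suppose that $\delta=\delta(X)\leq1$. We apply Proposition~\ref{prop:deg} to $X$, with $c=0$ and $\Lambda=\Pic V$. We obtain a valuation $v$ and a normal ring $C=\gr_vT$. We write $S_X(v)=S(L|_X;v)$ and
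\[
a=A_X(v)=\delta\,S_X(v).
\]

\subsection{Extension of the valuation to $V$}
Choose $z_i\in H^0(V,H_i)$ with $v(z_i|_X)=0$, and put $z=\prod z_i$ and $\gamma=\prod z_i^{d_i}$. The affine variety $\Spec R[1/z]$ is open in $\widehat V$. The form $df$ has no zero on it, because $X$ is smooth and $f$ is homogeneous. So there is a homogeneous derivation $\eta$ of $R[1/z]$ with $\eta f=1$. The map
\[
g\longmapsto\sum_jg_jf^j,\qquad g_j=\tfrac1{j!}(\eta^jg)|_{f=0},
\]
identifies the $f$-adic completion of $R[1/z]$ with $T[1/z][[f]]$. For rational $t\geq a$ we define
\[
v_t(g)=\min_j\big(v(g_j)+jt\big).
\]
Then $\gr_{v_t}R[1/z]=C[1/z][f]$, where we keep the names $f$, $z$ and $\gamma$ for their initial forms. So $v_t$ comes from a divisorial valuation on $V$. In the completion, $\Omega_V$ is $df\wedge\Omega_X$ times a power series with constant term $1$. Hence
\begin{equation}\label{eq:At}
A_V(v_t)=a+t,\qquad \ini\Omega_V=df\wedge\ini\Omega_X.
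\end{equation}

Setting $f=0$ defines a homomorphism $\gr_{v_t}R\to C$. We call $t$ \textbf{admissible} if it is surjective. A homogeneous generator $y$ of $C$, of weight $\lambda$, is in the image exactly when there is $g\in R$ with
\begin{equation}\label{eq:lift}
\ini(g_0)=y\qquad\text{and}\qquad t\geq\frac{\lambda-v(g_j)}{j}\quad\text{for all }j\geq1.
\end{equation}
Each $v(g_j)$ is a nonnegative integer or $\infty$, so the fractions in \eqref{eq:lift} take only finitely many values above $a$. As $C$ is finitely generated, there is a smallest admissible $t\geq a$. We fix this $t$ and put $B=\gr_{v_t}R$.

The surjection $B/fB\to C$ is an isomorphism, since both sides have the same dimension in each degree $M$. So $B$ is finitely generated. It is normal at the vertex because $C$ is, and therefore it is normal. Thus Lemma~\ref{lem:pole} applies with
\[
\partial=\partial/\partial f,\qquad K'=\Frac C,\qquad\Omega_0=\ini\Omega_V,\qquad\Omega'=\ini\Omega_X.
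\]
Let $\rho=\max_D\rho_D$. Fix a component $D$ attaining the maximum, and put $w=w_D$.

\begin{lemma}\label{lem:haspole}
If $t>a$, then $\rho\geq1$ and
\begin{equation}\label{eq:w}
1-\rho\geq\delta\,S(w).
\end{equation}
\end{lemma}

\begin{proof}
If $\rho\leq0$, then $\partial$ preserves $B$. By Taylor's formula $B$ contains the constant terms of its elements, so $C\subset B$. Each generator of $C$ then has a lift for which all inequalities in \eqref{eq:lift} are strict. This contradicts the minimality of $t$.

The divisor $D$ is torus invariant. The elements of $C$ of weight zero lie in $B$, so $w$ is nonnegative on them. Now \eqref{eq:w} follows from \eqref{eq:test} and Lemma~\ref{lem:pole}(2).
\end{proof}

Let $B^{\leq j}_{mL}\subset B_{mL}$ consist of the elements with $\deg\leq j$, and let $U_j\subset C_{mL}$ be its image. By Lemma~\ref{lem:pole}(3), when $\rho\geq1$ we have
\begin{equation}\label{eq:Uj}
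w\geq-\rho j\quad\text{on }U_j.
\end{equation}

\subsection{Poles of small order}

\begin{proposition}\label{prop:small}
If $t>a$, then $\rho\geq d$.
\end{proposition}

\begin{proof}
Suppose that $1\leq\rho\leq d-1$. Fix $m$, and put
\[
\psi_j=\dim B^{\leq j}_{mL}/B^{\leq j-1}_{mL},\qquad\Psi=\sum_{j\geq1}\psi_j.
\]
By Lemma~\ref{lem:pole}(1), the derivation $z^\rho\partial$ preserves $B$. Note that $z^d$ divides $\gamma$, and that $\gamma$ has the same class as $f$.

We first bound the negative values of $w$. Since $z^{\rho(\rho+1)}$ divides $\gamma^\rho$, the operator $f\gamma^\rho\partial^{\rho+1}$ maps $B_{mL}$ into $(fB)_{mL}$. For $j\geq1$ it sends an element with $\deg=j+\rho$ to one with $\deg=j$. Hence $\dim U_j/U_{j-1}\leq\psi_j-\psi_{j+\rho}$, and
\[
\sum_{j\geq1}j\dim U_j/U_{j-1}\leq\sum_{j\geq1}\min(j,\rho)\,\psi_j\leq\rho\Psi.
\]

Next, $w\geq0$ on $U_0=B_{mL}\cap K'$. For each $j\geq1$, this space contains $(\gamma\partial)^jB_{mL}^{\leq j}$. That subspace has dimension $\psi_j$, and $w\geq j(d-\rho)$ on it. Therefore $\Sigma(w;U_0)\geq(d-\rho)\Psi$.

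Together with \eqref{eq:Uj}, these estimates give $\Sigma(w;C_{mL})\geq(d-\rho-\rho^2)\Psi$. Since $\psi_0\leq\dim C_{mL}$, we have $\Psi\sim h^0(V,mL)\sim m\dim C_{mL}/Q$ as $m\to\infty$. Using $d\geq3$ and \eqref{eq:Q} we get
\[
S(w)\geq\frac{d-\rho-\rho^2}{Q}>-\frac{(\rho-1)(\rho+2)}{Q}\geq1-\rho.
\]
Then $\delta S(w)>\delta(1-\rho)\geq1-\rho$, which contradicts \eqref{eq:w}.
\end{proof}

\subsection{Poles of large order}

\begin{proposition}\label{prop:large}
We have $t\leq\dfrac{d}{d-1}\,a$.
\end{proposition}

\begin{proof}
We may assume that $t>a$, so that $\rho\geq d$. An element of $C_{mL}$ of weight $\lambda$ lifts to an element of $B_{mL}$ of weight $\lambda$. Since $f$ has weight $t$, the lift has $\deg\leq\lambda/t$. By \eqref{eq:Uj} we get $S(w)\geq-\rho S_X(v)/t$. Now \eqref{eq:w} gives $1-\rho\geq-\rho a/t$, that is, $t\leq\frac{\rho}{\rho-1}a$.
\end{proof}

\subsection{Comparison of the $S$-invariants on $X$ and on $V$}

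\begin{proposition}\label{prop:compare}
We have $S_X(v)\leq\big(1+\frac1d\big)S(L;v_t)$.
\end{proposition}

\begin{proof}
The exact sequence $0\to B_{M-X}\xrightarrow{\,f\,}B_M\to C_M\to0$ gives
\[
\Sigma(v_t;R_M)-\Sigma(v_t;R_{M-X})\geq\Sigma(v;T_M).
\]
Let $L_\epsilon=L-\epsilon X$, with $\epsilon>0$ small and rational. We sum over $M=mL-jX$ for $0\leq j<\epsilon m$. As $|X|$ is base point free, each term on the right is at least $\Sigma(v;T_{mL_\epsilon})$. Letting $m\to\infty$ we obtain
\[
L^N\,S(L;v_t)-L_\epsilon^N\,S(L_\epsilon;v_t)\geq\epsilon N\,(L_\epsilon^{N-1}\cdot X)\,S(L_\epsilon|_X;v).
\]
The class $qL-X$ is nef, so $S(L_\epsilon;v_t)\geq(1-\epsilon q)S(L;v_t)$ by Lemma~\ref{lem:mono}. We substitute this, divide by $\epsilon L^N$ and let $\epsilon\to0$. By continuity of the volume,
\[
(Q+q)\,S(L;v_t)\geq Q\,S_X(v).
\]
The claim follows from \eqref{eq:Q}.
\end{proof}

These estimates combine to give the Main Theorem.

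\begin{theorem}\label{thm:main}
Every smooth hypersurface $X\subset V$ satisfying the hypotheses of Theorem~\ref{thm:A} is K-stable.
\end{theorem}

\begin{proof}
Suppose that $\delta(X)\leq1$. By \eqref{eq:hyp}, the class $-\frac{d-1}{2d+1}K_V-L$ is nef. Proposition~\ref{prop:compare}, Lemma~\ref{lem:mono}, Equation~\eqref{eq:At} and Proposition~\ref{prop:large} give
\[
a\leq S_X(v)\leq\frac{d+1}{d}\cdot\frac{d-1}{2d+1}\,(a+t)\leq\frac{(d+1)(2d-1)}{d(2d+1)}\,a=\frac{2d^2+d-1}{2d^2+d}\,a.
\]
This is impossible, since $a>0$.
\end{proof}

\section{K-stability of pairs and cyclic covers}\label{sec:pairs}

Let $V$ be a smooth projective variety of Picard rank $s\geq2$, and let $X\subset V$ be a smooth ample divisor. Let $c\in(0,1)$ be a rational number such that $L=-K_V-cX$ is ample. We consider two sets of hypotheses.

\smallskip
\noindent\textbf{(T)} The variety $V$ is toric, with invariant prime divisors $D_j$. Put $\ell_j=S(L;D_j)$, which is the lattice distance from the barycentre of the polytope of $L$ to its $j$-th facet, and $\ell=\max\ell_j$. For each maximal cone of the fan, write $X\sim\sum a_jD_j$ using only the rays outside that cone. Let $d_j$ be the smallest coefficient of $D_j$ obtained in this way. We require
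\[
\ell<1-\frac c2,\qquad\text{and}\qquad d_j\geq2,\quad d_j(1-\ell)>1-\ell_j\quad\text{for all }j.
\]

\noindent\textbf{(H)} The variety $V$ is rational homogeneous, $X\sim\sum d_iH_i$, $L\sim_\bbQ\sum r_iH_i$ and $d=\min d_i$. Put $\ell=\max r_i/(r_i+cd_i)$. We require $d\,r_i<(d-1)\,d_i$ for all $i$.

\smallskip
In both cases every divisorial valuation $v$ on $V$ satisfies
\begin{equation}\label{eq:ell}
S(L;v)\leq\ell A_V(v).
\end{equation}
In case (T) this is the toric formula for the stability threshold \cite[Section~7]{BJ}. In case (H) it is Lemma~\ref{lem:mono}.

Suppose that $\delta=\delta(V,cX)\leq1$. Let $R$ be the Cox ring of $V$ and let $f$ be the equation of $X$. Proposition~\ref{prop:deg} gives a valuation $v$ and a normal ring $B=\gr_vR$. Put $\Omega_0=\ini\Omega_V$, $A=A_V(v)$ and $t=v(f)$. Then
\begin{equation}\label{eq:t}
A-ct\leq S(L;v)\leq\ell A,
\end{equation}
so $t>0$.

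We choose $z_1,\dots,z_s\in R$ with $v(z_i)=0$ as follows. In case (H) we take $z_i\in H^0(V,H_i)$. In case (T) we take the Cox coordinates which are invertible on a maximal invariant affine chart meeting the centre of $v$. Let $Z_i=(z_i=0)$ and write $X\sim\sum a_iZ_i$, so that $a_i\geq2$. Put $z=\prod z_i$ and $\gamma=\prod z_i^{a_i}$. We again keep the same names for initial forms.

\subsection{The transversal derivation}
As in Section~\ref{sec:hyp}, there is a homogeneous derivation $\eta$ of $R[1/z]$ with $\eta f=1$. It has $v(\eta)\leq-t$. Its leading term is a nonzero derivation $\partial$ of $B[1/z]$, of weight $v(\eta)$. All weights are nonnegative, so $\partial$ is locally nilpotent and kills the elements of weight zero.

Let $K'$ be the kernel of $\partial$ in $\Frac B$. A localization of $B$ has the form $K'[y]$ with $\partial y=1$, and $\Omega_0=dy\wedge\Omega'$ with $\Omega'$ defined over $K'$. Let $\deg$ be the degree in $y$. Then $-\deg$ is an invariant divisorial valuation, for which $\Omega_0$ has order $-1$. We put
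\[
\sigma=-S(-\deg)=\lim_{m\to\infty}\frac{1}{m\dim B_{mL}}\sum_{k\geq1}\dim\partial^kB_{mL}.
\]

\begin{lemma}\label{lem:sigma}
In case \textup{(T)} we have $\sigma\leq\ell$, and in case \textup{(H)} we have $\sigma<1-\frac1d$. In both cases $\partial f=1$.
\end{lemma}

\begin{proof}
In case (H), an element of weight $\lambda$ has $\deg\leq\lambda/t$. So \eqref{eq:t} gives
\[
\sigma\leq\frac{S(L;v)}{t}\leq\frac{c\,\ell}{1-\ell}=\max_i\frac{r_i}{d_i}<1-\frac1d.
\]

In case (T), \eqref{eq:t} gives $2t>A$. Since $df$ has no zero on $\Spec R[1/z]$, there is a Cox coordinate $x_j$ such that $p=\partial f/\partial x_j$ has $v(p)=0$. The derivation $\zeta=\partial/\partial x_j-p\eta$ kills $f$, so
\[
\iota_\zeta\Omega_V=df\wedge\iota_\eta\iota_\zeta\Omega_V.
\]
Regular forms on $\Spec R[1/z]$ have nonnegative order. By \eqref{eq:contract} we get $v(\zeta)\geq t-A>-t\geq v(\eta)$. Hence the leading term of $\partial/\partial x_j$ is $p\partial$, which therefore maps $B_M$ to $B_{M-D_j}$. Thus $\dim\partial^kB_{mL}\leq h^0(V,mL-kD_j)$, and $\sigma\leq\ell_j\leq\ell$.

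Finally, if $v(\eta)<-t$, then $\partial f=0$. In that case \eqref{eq:test} for $u=-\deg$ reads $-1\geq-\delta\sigma$, which is impossible. So $v(\eta)=-t$ and $\partial f=1$.
\end{proof}

\subsection{Absence of poles}
We are now in the situation of Lemma~\ref{lem:pole}.

\begin{proposition}\label{prop:nopole}
The derivation $\partial$ preserves $B$.
\end{proposition}

\begin{proof}
Let $D$ be a component of $(z_i=0)\subset\Spec B$ with $\rho_D\geq1$. Define a valuation of $K'(f)$ by $u(\sum h_kf^k)=\min_kw_D(h_k)$. Then $u(f)=0$. Lemma~\ref{lem:pole} gives $u(\Omega_0)=1-\rho_D$ and $u(h)\geq\ord_D(h)-\rho_D\deg h$. Using a basis compatible with both $\ord_D$ and $\deg$, we find $S(u)\geq S(\ord_D)-\rho_D\sigma$. By \eqref{eq:test} we have $\delta S(u)\leq1-\rho_D\leq0$, and hence $S(u)\leq1-\rho_D$. Therefore
\begin{equation}\label{eq:key}
\rho_D(1-\sigma)\leq1-S(\ord_D).
\end{equation}
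Since $z_i^kB_{mL-kZ_i}\subset B_{mL}$, we also have
\begin{equation}\label{eq:SD}
S(\ord_D)\geq S(L;Z_i).
\end{equation}

\emph{Step 1: $\rho_D<\ord_D(\gamma)$ for all $D$.} Otherwise $\rho_D\geq a_i$. In case (H) the left side of \eqref{eq:key} then exceeds $1$. In case (T), with $Z_i=D_j$, it is at least $d_j(1-\ell)>1-\ell_j$. Both contradict \eqref{eq:key} and \eqref{eq:SD}.

\emph{Step 2: $\rho_D\leq1$ for all $D$.} By Step 1, the derivation $\gamma\partial$ preserves $B_{mL}$ and raises $\ord_D$ by at least $1$. So $\ord_D\geq k$ on a subspace of dimension $\dim\partial^kB_{mL}$. This gives $S(\ord_D)\geq\sigma$. As $\sigma<1$, the claim follows from \eqref{eq:key}.

\emph{Step 3: $\rho_D\leq0$ for all $D$.} Put $Z=\sum Z_i$. By Step 2, the derivation $z\partial$ maps $B_M$ to $B_{M-(X-Z)}$. Since $X-2Z$ is linearly equivalent to an effective divisor, we get $\sigma\leq S(L;Z)$. Since $s\geq2$ and $L$ is ample, $S(L;Z)<S(L;Z_i)$ for every $i$. By \eqref{eq:SD} we have $\sigma<S(\ord_D)$, so \eqref{eq:key} fails for $\rho_D=1$.

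The proposition now follows from Lemma~\ref{lem:pole}(1).
\end{proof}

\begin{theorem}\label{thm:pairs}
Under \textup{(T)} or \textup{(H)}, the pair $(V,cX)$ is K-stable if and only if $S(L;X)<1-c$.
\end{theorem}

\begin{proof}
The condition is necessary, since $A_{V,cX}(X)=1-c$. Conversely, suppose that $\delta\leq1$. By Proposition~\ref{prop:nopole} we have $B=(B\cap K')[f]$. So $\partial^kB_{mL}=B_{mL-kX}$, and $\sigma=S(L;X)$. For $u=-\deg$, inequality \eqref{eq:test} reads $-1+c\geq-\delta\sigma$. Hence $S(L;X)\geq1-c$.
\end{proof}

\subsection{Cyclic covers}

\begin{corollary}\label{cor:covers}
Let $\pi\colon Y\to V$ be the cyclic cover of degree $m\geq2$ branched along $X\sim mM$. Suppose that $Y$ is Fano and that \textup{(T)} or \textup{(H)} holds with $c=1-\frac1m$. Then $Y$ is K-polystable. If $V$ is homogeneous, then $Y$ is K-stable.
\end{corollary}

\begin{proof}
Write $X\sim\sum a_iZ_i$ as above. The $Z_i$ are prime divisors forming a basis of $\Pic V$, so $m$ divides $a_1$. By \eqref{eq:ell},
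\[
S(L;X)\leq\tfrac1mS(L;Z_1)\leq\tfrac{\ell}{m}<1-c.
\]
So $(V,cX)$ is K-stable. K-polystability is invariant under finite crepant Galois covers \cite{LZ,Zhuang}, so $Y$ is K-polystable.

If $V$ is homogeneous, then $H^0(Y,\pi^*H_i)=\bigoplus_{j=0}^{m-1}H^0(V,H_i-jM)=H^0(V,H_i)$, because $s\geq2$. So the action of $\operatorname{Aut}^0(Y)$ descends to $(V,X)$, with finite kernel. A K-stable pair has finite automorphism group. Hence so does $Y$, and $Y$ is K-stable.
\end{proof}

\begin{corollary}\label{cor:products}
Theorem~\ref{thm:B} holds.
\end{corollary}

\begin{proof}
We check (T). The invariant divisors from the $i$-th factor have coefficient $d_i\geq2$ and
\[
\ell_i=1-\frac{c\,d_i}{n_i+1}<1-\frac c2.
\]
Moreover $d_i(1-\ell)>c\,d_i/2\geq c\,d_i/(n_i+1)=1-\ell_i$. Now apply Theorem~\ref{thm:pairs} and Corollary~\ref{cor:covers}.
\end{proof}

\begin{remark}
The families 2.2, 2.18 and 3.1 are double covers of $\bbP^1\times\bbP^2$ and $(\bbP^1)^3$, branched in degrees $(2,4)$, $(2,2)$ and $(2,2,2)$. They fall under Corollary~\ref{cor:products}. For family 2.8, the base $V$ is the blow-up of $\bbP^3$ at a point, $X\sim-K_V$ and $c=\frac12$. All $d_j$ equal $2$, and the $\ell_j$ take the values $\frac{17}{28}$, $\frac{15}{28}$ and $\frac{11}{28}$. Since $\frac{17}{28}<\frac34$ and $2\cdot\frac{11}{28}>\frac{17}{28}$, condition (T) holds.
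\end{remark}

\end{document}
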